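\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Telescopic Relative Entropy and Trace Norm Distance: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an elementary proof of Audenaert's sharp inequality
$S(\rho||a\rho+(1-a)\sigma)\le-\log(a)\,||\rho-\sigma||_1/2$, which says that the telescopic
relative entropy never exceeds the trace norm distance. Earlier proofs rest on the Fr\'echet derivative of
the operator logarithm or on Frenkel's integral formula. Ours uses only the positivity of
the relative entropy and the operator monotonicity of the logarithm, and contains no operator integral.
We also give a derivative-free proof of the companion bound for the telescopic relative Renyi entropies.
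\end{abstract}

\section{Introduction\label{sec:intro}}
The quantum relative entropy $S(\rho||\sigma)=\trace\rho(\log\rho-\log\sigma)$ is the standard entropic
measure of how well a state $\rho$ can be told apart from a state $\sigma$ \cite{ohya_petz}.
Pinsker's inequality bounds it from below in terms of the trace norm distance
$T(\rho,\sigma)=\frac12||\rho-\sigma||_1$. No bound holds in the other direction, since two distinct pure states
have infinite relative entropy however close they are.

Audenaert \cite{TRE} removed this obstacle by moving the second argument part of the way towards the first.
The resulting quantity was later renamed quantum skew divergence \cite{QSD}.
\begin{definition}[\cite{TRE}]
Let $0<a<1$. The telescopic relative entropy (TRE) of two states is
$$
S_a(\rho||\sigma):=\frac{S(\rho||a\rho+(1-a)\sigma)}{-\log a}.
$$
\end{definition}
The main theorem of \cite{TRE} is that $S_a(\rho||\sigma)\le T(\rho,\sigma)$.

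We know of two routes to this bound. The original proof, and its shorter version in \cite{QSD}, differentiate the
relative entropy in its \textit{second} argument. This requires the derivative of the operator logarithm,
$$
\mathcal{T}_A(X)=\int_0^\infty ds\,(A+s)^{-1}X(A+s)^{-1}.
$$
One derives this formula, shows that $\mathcal{T}_A$ is self-adjoint, preserves order and maps $A$ to the identity,
and then integrates the resulting estimate.
Alternatively, the bound is a special case of the reverse Pinsker inequality of Hirche and Tomamichel \cite{HT}.
Their proof starts from Frenkel's integral formula for the relative entropy \cite{frenkel},
a substantial theorem in itself.

The idea of this paper is to vary the \textit{first} argument instead. The derivative is then
$\rho-\sigma$ traced against a difference of two logarithms, and operator monotonicity bounds that difference from both sides.
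The bound obtained is exactly $T(\rho,\sigma)$ times the derivative of the binary relative entropy, and the theorem follows.

The individual ingredients are standard. In particular, the step of bounding a difference of logarithms from both sides and
tracing it against $\rho-\sigma$ also appears in the recent proof by Berta et al.\ of the sharp continuity bound for
conditional entropy \cite{berta}. The inequalities below are known, and our contribution lies in their proofs.
In Section \ref{sec:renyi} we treat the Renyi version of the bound, by adapting an argument of Ozawa \cite{JOPS}.

\section{Preliminaries\label{sec:pre}}
Logarithms are natural, and $0\log0=0$. Given two states $\rho$ and $\sigma$, we write
$$
\Delta=\rho-\sigma,\qquad t=T(\rho,\sigma),\qquad \tau_x=x\rho+(1-x)\sigma\quad(0\le x\le1).
$$
The positive and negative parts in $\Delta=\Delta_+-\Delta_-$ both have trace $t$. Hence, for self-adjoint $K$
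and real numbers $\alpha,\beta$,
\be\label{eq:width}
\alpha\le K\le\beta\quad\Longrightarrow\quad
\trace\Delta K=\trace\Delta_+K-\trace\Delta_-K\le t\,(\beta-\alpha).
\ee

We use two textbook facts. The relative entropy of two states is non-negative \cite{ohya_petz}, and the logarithm is operator monotone:
$0<A\le B$ implies $\log A\le\log B$ \cite[Ch.~V]{bhatia}.
To pass to infinite dimension we also use that the relative entropy is jointly lower semicontinuous
in trace norm \cite{ohya_petz,wehrl}.

Finally, we recall how to differentiate the entropy. Let the dimension be finite and $\rho+\sigma>0$, so that
$\tau_x>0$ for $0<x<1$. The function $\phi(x)=\trace\tau_x\log\tau_x$ is continuous on $[0,1]$, and
\be\label{eq:deriv}
\phi'(x)=\trace\Delta\log\tau_x\qquad(0<x<1).
\ee
Indeed, for $0<x<y<1$ the inequalities $S(\tau_y||\tau_x)\ge0$ and $S(\tau_x||\tau_y)\ge0$ read
$$
\trace\Delta\log\tau_x\le\frac{\phi(y)-\phi(x)}{y-x}\le\trace\Delta\log\tau_y,
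$$
and $\log\tau_x$ is continuous in $x$.

\section{Comparison to trace norm distance\label{sec:tracenorm}}
The following is Theorem 4 of \cite{TRE}. The states need not be faithful, and the dimension may be infinite.
\begin{theorem}\label{th:main}
For any two states $\rho,\sigma$ and any $a\in(0,1)$,
$$
S(\rho||a\rho+(1-a)\sigma)\le-\log(a)\,T(\rho,\sigma).
$$
Equivalently, $S_a(\rho||\sigma)\le T(\rho,\sigma)$.
\end{theorem}
As noted in \cite{TRE}, the pair $\rho=\diag(t,0,1-t)$, $\sigma=\diag(0,t,1-t)$ gives equality for all $a$ and $t$.
The same paper deduces a bound on the Holevo quantity
$\chi=p\,S(\rho||\tau_p)+(1-p)\,S(\sigma||\tau_p)$ by applying the theorem to each term.
\begin{corollary}
The ensemble $\{(p,\rho),(1-p,\sigma)\}$ satisfies $\chi\le h(p)\,T(\rho,\sigma)$, where $h$ is the binary entropy.
\end{corollary}

\noindent\textbf{Proof of Theorem \ref{th:main}.}
Suppose first that the dimension is finite, and restrict to the support of $\rho+\sigma$.
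For $a<x<1$, comparing the coefficients of $\rho$ and of $\sigma$ shows that
$$
\frac{1-x}{1-a}\,\tau_a\le\tau_x\le\frac{x}{a}\,\tau_a.
$$
Taking logarithms,
$$
\log\frac{1-x}{1-a}\le\log\tau_x-\log\tau_a\le\log\frac{x}{a}.
$$
By (\ref{eq:deriv}) and (\ref{eq:width}), therefore,
$$
\frac{d}{dx}S(\tau_x||\tau_a)=\trace\Delta(\log\tau_x-\log\tau_a)
\le t\left(\log\frac{x}{a}-\log\frac{1-x}{1-a}\right).
$$
It follows that
\be\label{eq:two}
S(\tau_x||\tau_a)\le t\left(x\log\frac{x}{a}+(1-x)\log\frac{1-x}{1-a}\right)\qquad(a\le x\le1),
\ee
because both sides are continuous on $[a,1]$ and vanish at $x=a$, and we have just compared their derivatives.
At $x=1$ this is the theorem.

In infinite dimension, choose finite-rank states $\rho_n\to\rho$ and $\sigma_n\to\sigma$ in trace norm.
The theorem holds for each pair $\rho_n,\sigma_n$. As $n\to\infty$ its right-hand side converges,
and its left-hand side is lower semicontinuous.
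\qed

\bigskip

The proof gives more than was asked. Inequality (\ref{eq:two}) bounds the relative entropy of two mixtures of
$\rho$ and $\sigma$ by $t$ times the relative entropy of their weights. This can also be deduced from the comparison of
contraction coefficients in \cite{HT}. The same steps recover the reverse Pinsker inequality of that paper,
now without Frenkel's formula.
\begin{proposition}[\cite{HT}]
If two states in finite dimension satisfy $m\sigma\le\rho\le M\sigma$, with $0\le m<1<M$, then
$$
S(\rho||\sigma)\le\left(\frac{M\log M}{M-1}-\frac{m\log m}{m-1}\right)T(\rho,\sigma).
$$
\end{proposition}
\textbf{Proof.}
Restrict to the support of $\sigma$. We have $(1-x+mx)\sigma\le\tau_x\le(1-x+Mx)\sigma$, so as before
$$
\frac{d}{dx}S(\tau_x||\sigma)\le t\,\big(\log(1-x+Mx)-\log(1-x+mx)\big)\qquad(0<x<1).
$$
Integrate, using $\int_0^1dx\,\log(1-x+cx)=\frac{c\log c}{c-1}-1$.
\qed

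\section{Relative Renyi Entropies\label{sec:renyi}}
Theorem 6 of \cite{TRE} is the analogue of Theorem \ref{th:main} for the quantities $\trace\rho^{1-p}\sigma^p$.
We state it in the form that is proved there; the definition printed before it has the two exponents interchanged.
\begin{theorem}\label{th:renyi}
For any two states $\rho,\sigma$, and for $0<p<1$ and $0\le a<1$,
$$
1-\trace\rho^{1-p}(a\rho+(1-a)\sigma)^p\le(1-a^p)\,T(\rho,\sigma).
$$
\end{theorem}
The case $a=0$ is the inequality behind the quantum Chernoff bound \cite{ka}. Ozawa found a very short proof of it,
reported in \cite{JOPS}, which compares both states with $\sigma+\Delta_+$.
For $a>0$ we make the same comparison on small steps along the segment. This replaces the Fr\'echet derivative of the
fractional power used in \cite{TRE}.

We need the operator monotonicity of $u\mapsto u^p$ and $u\mapsto u^{1-p}$ \cite[Ch.~V]{bhatia}, and Young's inequality
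for positive trace class operators,
\be\label{eq:young}
\trace A^{1-p}B^p\le(1-p)\trace A+p\trace B.
\ee
To see (\ref{eq:young}), expand the left-hand side in eigenbases of $A$ and $B$ as
$\sum_{i,j}\alpha_i^{1-p}\beta_j^p\,|\langle e_i|f_j\rangle|^2$ and use
$\alpha^{1-p}\beta^p\le(1-p)\alpha+p\beta$. In particular, the traces below are finite in any dimension.

\bigskip

\noindent\textbf{Proof of Theorem \ref{th:renyi}.}
For $0<x<y\le1$ put $C=\tau_x+(y-x)\Delta_+$. Then $C\ge\tau_y$ and $C\ge\tau_x\ge x\rho$, so that
\begin{align*}
\trace\rho^{1-p}(\tau_y^p-\tau_x^p)
&\le\trace\rho^{1-p}(C^p-\tau_x^p)\\
&\le x^{p-1}\trace\tau_x^{1-p}(C^p-\tau_x^p)\\
&\le p\,x^{p-1}\trace(C-\tau_x)=p\,x^{p-1}(y-x)\,t.
\end{align*}
The first step uses $\tau_y^p\le C^p$. The second uses $\rho^{1-p}\le x^{p-1}\tau_x^{1-p}$ and $C^p-\tau_x^p\ge0$.
The third is (\ref{eq:young}).

For $a>0$, sum over the intervals $[x,y]$ of a partition of $[a,1]$. The left-hand sides add up to
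$1-\trace\rho^{1-p}\tau_a^p$. As the mesh goes to zero, the sum of the right-hand sides tends to
$t\int_a^1dx\,p\,x^{p-1}=(1-a^p)\,t$.

For $a=0$ we repeat Ozawa's argument. The operator $C=\sigma+\Delta_+$ dominates both $\rho$ and $\sigma$, so
\begin{align*}
1-\trace\rho^{1-p}\sigma^p
&\le\trace\rho^{1-p}(C^p-\sigma^p)\\
&\le\trace C^{1-p}(C^p-\sigma^p)\le\trace(C-\sigma)=t,
\end{align*}
where the last inequality uses $C^{1-p}\ge\sigma^{1-p}$.
\qed

\section{Future work}
The TRE also obeys sharp continuity inequalities in each argument. Their proofs in \cite{QSD} use the second
derivative of the operator logarithm and a convexity theorem of Lieb. We do not know whether they too can be derived from
operator monotonicity and the positivity of the relative entropy alone.

\end{document}
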